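\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Boolean elements and minimal patterns in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the boolean elements of an arbitrary Coxeter group by Billey--Postnikov pattern avoidance, extending the theorem of Gao and H\"anni for finite Weyl groups. Patterns may be taken in parabolic subgroups or in all reflection subgroups. In both cases we determine the unique smallest list of forbidden patterns, which consists of certain prefixes of powers of Coxeter elements.

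We deduce that a Coxeter group of finite rank needs only finitely many parabolic patterns exactly when its graph is a forest with finite labels, and that $15$ reflection patterns suffice for all affine Weyl groups at once.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Pattern avoidance in Weyl groups was introduced by Billey and Postnikov \cite{BP} to detect smooth Schubert varieties. Its basic operation restricts an inversion set to a root subsystem. Billey and Braden \cite{BBr} described this operation as a map to a parabolic subgroup of a finite Coxeter group, and by work of Dyer \cite{Dyer} it makes sense for every reflection subgroup of every Coxeter group. We therefore speak of \emph{parabolic patterns} and \emph{reflection patterns} (Definition~\ref{def:pattern}). In a finite Weyl group, parabolic patterns are Billey--Postnikov patterns with root lengths ignored.

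\begin{definition}
An element $w$ of a Coxeter group is \emph{boolean} if its lower Bruhat interval $[\mathrm{id},w]$ is a Boolean lattice.
\end{definition}

Tenner \cite{Tenner} proved that the boolean permutations are those avoiding $321$ and $3412$, and gave lists of signed patterns in types $B$ and $D$; see also \cite{LLT}. Gao and H\"anni \cite{GH} characterized the boolean elements of all finite Weyl groups by Billey--Postnikov patterns of rank at most $4$, through a root decomposition lemma checked type by type, in part by computer. To our knowledge theirs is the most general previous result. Here we treat all Coxeter systems, with no assumption of finiteness, integrality or finite rank, and we find the optimal lists of patterns.

For a Coxeter system $(W,S)$, let $m(s,t)$ be the order of $st$. Two generators are \emph{adjacent} if $m(s,t)\geq3$.

\begin{definition}
Suppose that $2\leq n=|S|<\infty$. Order $S$ as $s_1,\dots,s_n$ and put $s_{k+n}=s_k$. A \emph{spiral} is a word $s_1s_2\cdots s_L$ with $L>n$, for some such ordering.
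\end{definition}

The name is borrowed from affine type $A$, where words winding around the Coxeter graph occur in the study of rational smoothness \cite{BC}. Our main theorem has one version for each kind of pattern.

\begin{theorem}\label{thm:parabolic}
Let $\cP$ be the class of elements of Coxeter groups represented by a spiral $s_1\cdots s_L$ such that
\begin{enumerate}
\item[(P1)] if $n=2$, then $L\leq m(s_1,s_2)$;
\item[(P2)] whenever $1\leq i<k<i+n\leq L$, the letter $s_k$ is adjacent to at least one of $s_i,\dots,s_{k-1}$ and to at least one of $s_{k+1},\dots,s_{i+n}$.
\end{enumerate}
An element of a Coxeter group is boolean if and only if it avoids all parabolic patterns in $\cP$. Every list of parabolic patterns that characterizes the boolean elements of all Coxeter groups contains $\cP$.
\end{theorem}

Reflection subgroups are more plentiful, so fewer patterns are needed. The answer now depends on the arithmetic of the labels.

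\begin{theorem}\label{thm:reflection}
Let $\cR$ be the class of elements of Coxeter groups represented by a spiral $s_1\cdots s_L$ such that
\begin{enumerate}
\item[(R1)] any two distinct generators $s,t$ occur at most $m(s,t)$ times in total;
\item[(R2)] if $s_j$ lies in a proper reflection subgroup of finite index $d$, then $L<j+nd$.
\end{enumerate}
An element of a Coxeter group is boolean if and only if it avoids all reflection patterns in $\cR$. Every list of reflection patterns that characterizes the boolean elements of all Coxeter groups contains $\cR$.
\end{theorem}

Condition (R2) is automatic when $L\leq 2n$. In general, given (R1), it is a finite divisibility check on the labels (Remark~\ref{rem:trees}). Both lists have unbounded rank, but for particular groups they can be very short.

\begin{corollary}\label{cor:forest}
Let $W$ have finite rank. Its boolean elements are characterized by finitely many parabolic patterns if and only if its Coxeter graph is a forest with no label $\infty$. In that case the patterns from $\cP$ that occur are the dihedral elements of length at least $3$ and the elements $s\,t_1\cdots t_d\,s$, where $t_1,\dots,t_d$ are $d\geq2$ distinct neighbors of $s$.
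\end{corollary}

For finite $W$, the stars in Corollary~\ref{cor:forest} have type $A_3$, $B_3$, $H_3$ or $D_4$. Discarding $H_3$ and the noncrystallographic dihedral groups, and distinguishing root lengths, we obtain exactly the table of \cite[Theorem 1.2]{GH}, now without a computer. We do not treat the linear patterns of \cite{GH}, which rely on sums of roots being roots.

\begin{corollary}\label{cor:affine}
An element of a finite or affine Weyl group is boolean if and only if it avoids the $15$ reflection patterns in Table~\ref{tab:affine}. None of them contains another.
\end{corollary}

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
type & forbidden patterns & \# patterns\\\hline
$A_2$ & $s_1s_2s_1$ & 1\\
$B_2,\ G_2,\ \widetilde A_1$ & $s_1s_2s_1$, $s_1s_2s_1s_2$ & 6\\
$A_3,\ B_3,\ \widetilde A_2,\ \widetilde C_2,\ \widetilde G_2$ & $s_1s_2s_3s_1$ & 5\\
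$D_4,\ \widetilde B_3$ & $s_1s_2s_3s_4s_1$ & 2\\
$\widetilde D_4$ & $s_1s_2s_3s_4s_5s_1$ & 1
\end{tabular}
\caption{Forbidden reflection patterns for affine Weyl groups, up to isomorphism. In each type $s_1$ is adjacent to all other generators.}
\label{tab:affine}
\end{table}

Section~\ref{sec:background} collects background and defines patterns. In Section~\ref{sec:main} we show that minimal non-boolean patterns are spirals, and then prove Theorems~\ref{thm:reflection} and~\ref{thm:parabolic} in turn. The corollaries are derived in Section~\ref{sec:lists}.

\section{Background on Coxeter groups and patterns}\label{sec:background}
Standard facts used below can be found in \cite{BjBr,Hum}. Let $V$ be the geometric representation of $(W,S)$, with basis of simple roots $\alpha_s$. We scale the invariant form so that $\langle\alpha_s,\alpha_s\rangle=2$ and
\[
c(s,t):=-\langle\alpha_s,\alpha_t\rangle=2\cos\bigl(\pi/m(s,t)\bigr)\qquad(s\neq t).
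\]
Thus $c(s,t)\geq1$ for adjacent generators and $c(s,t)=0$ otherwise. The reflection in a root $\beta$ is $s_\beta\colon v\mapsto v-\langle v,\beta\rangle\beta$, and $T$ is the set of reflections. The \emph{inversion set} of $w$ is
\[
N(w)=\{t\in T:\ell(tw)<\ell(w)\}=\{s_\beta:\beta>0,\ w^{-1}\beta<0\}.
\]
It determines $w$ and has $\ell(w)$ elements. For a reduced word $w=s_1\cdots s_L$ it consists of the reflections $t_k$ in the roots $\gamma_k=s_1\cdots s_{k-1}\alpha_{s_k}$. The paper \cite{GH} uses right inversions instead. This makes no difference, because the conditions defining $\cP$ and $\cR$ are invariant under reversing the word.

By the subword property, $w$ is boolean if and only if one, equivalently every, reduced word for $w$ has distinct letters; the proof of \cite[Proposition 3.1]{GH} applies to any Coxeter group. In particular, an element whose length exceeds the rank is not boolean.

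A \emph{reflection subgroup} is a subgroup generated by reflections. A \emph{parabolic subgroup} is a conjugate of some $W_I=\langle I\rangle$ with $I\subset S$. Put
\[
\cC=\{2\cos(\pi/k):k\geq2\}\cup[2,\infty).
\]

\begin{theorem}[Dyer {\cite[Sections 3 and 4]{Dyer}}; see also \cite{Deodhar}]\label{thm:dyer}
Let $W'$ be a reflection subgroup and let $\chi(W')=\{t\in T:N(t)\cap W'=\{t\}\}$.
\begin{enumerate}
\item The pair $(W',\chi(W'))$ is a Coxeter system with reflections $T\cap W'$. If $W'$ is generated by $k$ reflections, its rank $|\chi(W')|$ is at most $k$.
\item Every $w\in W$ factors uniquely as $w=w'v$ with $w'\in W'$ and $N(v)\cap W'=\emptyset$. The inversion set of $w'$ in $(W',\chi(W'))$ is $N(w)\cap W'$.
\item If $W'$ is generated by the reflections in a set $\Gamma$ of positive roots, then $\chi(W')=\{s_\beta:\beta\in\Gamma\}$ if and only if $-\langle\beta,\beta'\rangle\in\cC$ for all distinct $\beta,\beta'\in\Gamma$.
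\end{enumerate}
\end{theorem}

We call $w'$ the \emph{restriction} of $w$ and write it as $w|_{W'}$.

\begin{definition}\label{def:pattern}
A \emph{pattern} is an element $\pi$ of a Coxeter system, considered up to isomorphism of Coxeter systems. An element $w\in W$ \emph{contains} the reflection pattern $\pi$ if $w|_{W'}$ is isomorphic to $\pi$ for some reflection subgroup $W'$. It contains the parabolic pattern $\pi$ if $W'$ can be chosen parabolic. Otherwise it \emph{avoids} $\pi$.
\end{definition}

If $y$ is shortest in $yW_I$, then $\chi(yW_Iy^{-1})=yIy^{-1}$. Hence a parabolic subgroup of a parabolic subgroup is parabolic, and both containment relations are transitive. When $W$ is finite, parabolic subgroups correspond to intersections of the root system with subspaces, as in \cite{BP,GH}.

A non-boolean $w\in W$ is \emph{parabolic-minimal} if its restriction to every proper parabolic subgroup is boolean. We define \emph{reflection-minimal} in the same way. Every reflection-minimal element is parabolic-minimal.

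\section{Proof of the main theorems}\label{sec:main}
We first read off a restriction from a reduced word $w=s_1\cdots s_L$. Given a set $J$ of positions, let $v_k$ be the ordered product of the $s_i$ with $i\leq k$ and $i\notin J$, and put
\[
r_j=v_js_jv_j^{-1}\qquad(j\in J).
\]
This construction is familiar as the root function of a subword complex \cite{CLS}.

\begin{lemma}\label{lem:fold}
The families $(t_j)_{j\in J}$ and $(r_j)_{j\in J}$ generate the same subgroup. Suppose further that $J=\{k:t_k\in W'\}$ for a reflection subgroup $W'$. Then:
\begin{enumerate}
\item $k\in J$ if and only if $W's_1\cdots s_k=W's_1\cdots s_{k-1}$;
\item $v_k$ is the unique element of $W's_1\cdots s_k$ with no inversion in $W'$;
\item $(r_j)_{j\in J}$ is a reduced word for $w|_{W'}$ in the generators $\chi(W')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_k$ be the ordered product of the $r_j$ with $j\leq k$. Induction gives $s_1\cdots s_k=x_kv_k$ and $t_j=x_{j-1}r_jx_{j-1}^{-1}$, which proves the first assertion. Part (1) follows from $s_1\cdots s_k=t_ks_1\cdots s_{k-1}$.

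The element $y_k=(s_1\cdots s_k)|_{W'}$ has inversion set $\{t_j:j\in J,\ j\leq k\}$. So $y_k=y_{k-1}$ for $k\notin J$. For $k\in J$, the element $y_k$ covers $y_{k-1}$ in the weak order of $W'$, whence $y_k=t_ky_{k-1}$ and $y_{k-1}^{-1}y_k\in\chi(W')$. The $x_k$ obey the same recursion, so $x_k=y_k$. This gives (2) and (3).
\end{proof}

Take $J=\{k:t_k\in W'\}$. A pair $j<j'$ in $J$ with $r_j=r_{j'}$ is a \emph{return} for $W'$. By Lemma~\ref{lem:fold}, $w|_{W'}$ is non-boolean exactly when there is a return. Given a return, let $\delta$ be the positive root of $r_j$ and put $\rho_k=v_k^{-1}\delta$ for $j\leq k<j'$. These roots are positive by Lemma~\ref{lem:fold}(2), and therefore
\begin{equation}\label{eq:rho}
\rho_j=\alpha_{s_j},\qquad \rho_{j'-1}=\alpha_{s_{j'}},\qquad
\rho_k=\begin{cases}\rho_{k-1}&k\in J,\\ s_k\rho_{k-1}&k\notin J.\end{cases}
\end{equation}
Step $k$ can change only the coefficient of $\alpha_{s_k}$. Consequently
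\begin{equation}\label{eq:again}
\text{the letter $s_j$ occurs again among $s_{j+1},\dots,s_{j'}$.}
\end{equation}

\begin{proposition}\label{prop:minimal}
For either kind of pattern, an element is boolean if and only if it avoids all minimal patterns. Every list that characterizes the boolean elements of all Coxeter groups contains all minimal patterns.
\end{proposition}
\begin{proof}
By \eqref{eq:again}, every restriction of a boolean element is boolean. If $w$ is not boolean, choose a shortest non-boolean restriction $\pi=w|_{W'}$ of the given kind. Replace $W'$ by its standard parabolic subgroup on the support of $\pi$, so that the inversions of $\pi$ generate $W'$. A non-boolean restriction of $\pi$ of the given kind has the same length as $\pi$, so its subgroup contains all these inversions and equals $W'$. Thus $\pi$ is minimal.

Each member of a characterizing list contains itself and so is non-boolean. A minimal pattern must contain a member of the list, and the only non-boolean pattern it contains is itself.
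\end{proof}

It remains to identify the minimal patterns with $\cP$ and $\cR$.

\begin{lemma}\label{lem:spiral}
If $w\in W$ is parabolic-minimal, then $W$ has finite rank and every reduced word for $w$ is a spiral.
\end{lemma}
\begin{proof}
In a reduced word for $w$, choose equal letters $s_j=s_{j+n}$ with $n$ as small as possible; then $n\geq2$. Put $I=\{s_j,\dots,s_{j+n-1}\}$ and $y=s_1\cdots s_{j-1}$. The parabolic subgroup $yW_Iy^{-1}$ has rank $n$ and contains the $n+1$ inversions $t_j,\dots,t_{j+n}$. The restriction to it is non-boolean, so $I=S$. By the choice of $n$, any $n$ consecutive letters are distinct. Since $|S|=n$, the word has period $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reflection}}
We start with a test for reducedness.

\begin{lemma}\label{lem:count}
A word that satisfies the bound \textup{(R1)} and has no two equal consecutive letters is reduced.
\end{lemma}
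\begin{proof}
Otherwise take a shortest non-reduced factor $z_1\cdots z_l$. The element with reduced word $z_2\cdots z_l$ has the distinct left descents $z_1$ and $z_2$. So $m=m(z_1,z_2)$ is finite, and this element lies above the longest element of $\langle z_1,z_2\rangle$ in Bruhat order. By the subword property, $z_2\cdots z_l$ has at least $m$ letters from $\{z_1,z_2\}$. Counting $z_1$ as well contradicts (R1).
\end{proof}

\begin{proposition}\label{prop:Rnec}
Every reflection-minimal element lies in $\cR$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:spiral}, such an element $w$ has a reduced spiral $s_1\cdots s_L$.

\emph{Condition \textup{(R1)}.} Suppose that $a$ and $b$ occur more than $p=m(a,b)$ times in total. If there is such a pair with $p=2$, choose one. The occurrences alternate. Let $j$ be the first, say with $s_j=a$, and let $j'$ be the $(p+1)$-st. Put
\[
J=\{j,j'\}\cup\{k:j<k<j',\ s_k\notin\{a,b\}\},\qquad W'=\langle t_k:k\in J\rangle.
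\]
Write $y=s_1\cdots s_{j-1}$, and let $x_i=bab\cdots$ have $i$ letters. Then $v_j=y$ and $v_{j'}=yx_{p-1}$. The braid relation $ax_{p-1}=x_{p-1}s_{j'}$ gives $r_j=r_{j'}$. By Lemma~\ref{lem:fold} and Theorem~\ref{thm:dyer}(1), $W'$ has rank less than $|J|$. It contains $|J|$ inversions of $w$, so $w|_{W'}$ is non-boolean. We obtain a contradiction by showing that $W'\neq W$.

If $p=2$, then $|J|=n$, so $W'$ has rank less than $n$. Now let $p\geq3$. Both $a$ and $b$ are repeated, and no commuting pair violates (R1). Hence $a$ and $b$ are adjacent to all other generators. The group $y^{-1}W'y$ is generated by the reflections in a set $\Gamma$ of positive roots, consisting of $\alpha_a$ and certain roots $x_i\alpha_t$ with $t\notin\{a,b\}$ and $0\leq i\leq p-1$. The parity of $i$ is determined by $t$, according to whether $t$ falls between an $a$ and the next $b$ or between a $b$ and the next $a$.

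We verify the criterion of Theorem~\ref{thm:dyer}(3). Each element of $\cC$ is $0$, $1$ or at least $\sqrt2$, so $\cC$ is closed under sums and products. A positive root $\theta$ of $\langle a,b\rangle$ is either simple or has both coefficients at least $1$. Hence
\begin{equation}\label{eq:theta}
-\langle\theta,\alpha_t\rangle\in\cC\qquad(t\notin\{a,b\}).
\end{equation}
Taking $\theta=x_i^{-1}\alpha_a$, which is positive because $i\leq p-1$, shows that $-\langle\alpha_a,x_i\alpha_t\rangle\in\cC$.

Next consider distinct roots $x_i\alpha_t$ and $x_{i'}\alpha_{t'}$ in $\Gamma$, with $i\leq i'$. Write $x_i^{-1}x_{i'}$ as an alternating word $z_1\cdots z_l$ with $l=i'-i$, and put $\theta_h=z_1\cdots z_{h-1}\alpha_{z_h}>0$. Then $z_1\cdots z_l\alpha_{t'}=\alpha_{t'}+\sum_hc(z_h,t')\theta_h$, so
\[
-\langle x_i\alpha_t,x_{i'}\alpha_{t'}\rangle=-\langle\alpha_t,\alpha_{t'}\rangle+\sum_{h=1}^l c(z_h,t')\bigl(-\langle\alpha_t,\theta_h\rangle\bigr).
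\]
For $t\neq t'$ this lies in $\cC$ by \eqref{eq:theta}. For $t=t'$ we have $l\geq2$ by parity. Separating the terms $h=1,2$ turns the expression into
\[
\bigl(c(a,t)^2-1\bigr)+\bigl(c(b,t)^2-1\bigr)+c(a,b)c(a,t)c(b,t)+\kappa,\qquad\kappa\in\cC.
\]
Each of the first two terms is $0$ or at least $1$, and the last two add up to a nonzero element of $\cC$. So the total lies in $\cC$. Thus $\Gamma$ is the set of roots of $\chi(y^{-1}W'y)$. Since $\alpha_b\notin\Gamma$, this subgroup is proper.

\emph{Condition \textup{(R2)}.} Suppose that $s_j$ lies in a proper reflection subgroup $W_0$ of index $d$, with $j+nd\leq L$. Put $y=s_1\cdots s_{j-1}$ and $W'=yW_0y^{-1}$, so that $t_j\in W'$. Right multiplication by $c=s_j\cdots s_{j+n-1}$ permutes the $d$ cosets of $W'$. Hence $W'yc^e=W'y$ for some $1\leq e\leq d$. For $j'=j+ne\leq L$ we have $s_{j'}=s_j$, and Lemma~\ref{lem:fold} gives $t_{j'}\in W'$ and $v_{j'}=v_j$. So $(j,j')$ is a return for $W'$, contradicting minimality.
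\end{proof}

The converse follows a trajectory that tries the generators in cyclic order and stays put at the walls of $W'$. Trajectories of a similar kind are studied in \cite{BDHKL}.

\begin{proposition}\label{prop:Rsuf}
Every element of $\cR$ is reflection-minimal.
\end{proposition}
\begin{proof}
The spiral is reduced by Lemma~\ref{lem:count}, and it is non-boolean because $L>n$. Suppose that $(j,j')$ is a return for a proper reflection subgroup $W'$, and let $X=W's_1\cdots s_{j-1}$.

Let $F$ be the group generated by $S$ subject only to $s^2=1$. Its Cayley graph is a tree, and it acts through $W$ on the cosets of $W'$. Call an edge $\{g,gs\}$ of the tree \emph{closed} if $Xgs=Xg$. Define a walk by $g_{j-1}=1$ and, for $j\leq k<j'$,
\[
g_k=\begin{cases}g_{k-1}&\text{if $\{g_{k-1},g_{k-1}s_k\}$ is closed},\\ g_{k-1}s_k&\text{otherwise.}\end{cases}
\]
Then $Xg_k=W's_1\cdots s_k$, and the walk stays put exactly at the steps $k\in J$.

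Let $u$ be the reduced word of $g_{j'-1}$ in $F$. It is a subword of $s_{j+1}\cdots s_{j'-1}$. The walk has crossed every edge on the path from $1$ to $g_{j'-1}$, so none of these edges is closed. Since $j,j'\in J$, the word $u$ neither begins with $s_j$ nor ends with $s_{j'}$. On the other hand, $r_j=r_{j'}$ says that $s_jus_{j'}=u$ in $W$. So $s_jus_{j'}$ is a non-reduced subword of the spiral. By Lemma~\ref{lem:count} it has two equal consecutive letters, which forces $u$ to be empty and $s_j=s_{j'}$.

Thus $g_{j'-1}=1$ and $n$ divides $j'-j$, so the same rule continues the walk periodically. Let $G$ be the set of vertices it visits, and let $E=\{(g_{k-1},s_k):j\leq k<j'\}$. We claim that $(g,s_k)\in E$ implies $(g,s_{k+1})\in E$. This is clear if the walk stays put. If it moves from $g$ to $gs_k$, then it first comes back to $g$ along the same edge, because we are in a tree. That step uses the letter $s_k$, so the following step uses $s_{k+1}$. This proves the claim, and hence $E=G\times S$.

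It follows that $n|G|\leq j'-j\leq L-j$. It also follows that the set of cosets $XG$ is closed under multiplication by $S$, so $W'$ has index $d\leq|G|$. The stabilizer of $X$ in $W$ is a conjugate of $W'$ containing $s_j$, and $L\geq j+nd$. This contradicts (R2).
\end{proof}

Propositions~\ref{prop:minimal}, \ref{prop:Rnec} and~\ref{prop:Rsuf} prove Theorem~\ref{thm:reflection}.

\begin{remark}\label{rem:trees}
Consider a finite tree with $d\geq2$ vertices whose edges are colored by $S$, with distinct colors at each vertex. Call it \emph{admissible} if, for all $s\neq t$, the number of vertices in each component of its $\{s,t\}$-colored subgraph divides $m(s,t)$. Here every positive integer divides $\infty$. Given (R1), condition (R2) is equivalent to the following: \emph{$L<j+nd$ for every admissible tree with $d$ vertices, one of which meets no edge of color $s_j$.}

Indeed, let $s$ swap the ends of each edge of color $s$. Then $st$ acts as an $e$-cycle on an $\{s,t\}$-component with $e$ vertices, so an admissible tree defines a transitive action of $W$. Vertex stabilizers have index $d$, and they are generated by reflections because the graph is a tree. So (R2) implies the tree condition. Conversely, if (R2) fails then there is a return, and the last proof produces a tree $G$ with $L\geq j+n|G|$ whose vertex $1$ meets no edge of color $s_j$. Each $\{s,t\}$-component of $G$ covers an orbit of $\langle s,t\rangle$ on cosets. That orbit is a path, so the covering is bijective and $G$ is admissible.
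\end{remark}

\subsection{Proof of Theorem~\ref{thm:parabolic}}
Throughout this subsection $W$ has finite rank $n$. An \emph{increasing path} in a word is an increasing sequence of positions in which successive positions carry adjacent letters. Iterating (P2) shows that it is equivalent to the following statement:
\begin{equation}\label{eq:paths}
\text{if $1\leq i<k<i+n\leq L$, then $k$ lies on an increasing path from $i$ to $i+n$.}
\end{equation}
A cycle in the Coxeter graph, with at least three vertices and possibly with chords, is \emph{ordered} if the spiral meets its vertices in their cyclic order.

\begin{lemma}\label{lem:cycles}
If a spiral satisfies \textup{(P2)}, with $n\geq3$ and $L\geq n+2$, then every generator lies on an ordered cycle containing $s_1$ and $s_L$.
\end{lemma}
\begin{proof}
Put $r=L-n\geq2$. By (P2), $s_i$ is adjacent to $s_{i+1}$ for $i\leq r$, and $s_n$ is adjacent to $s_1$. If $r\geq n-1$, the cycle $s_1,\dots,s_n$ works. Otherwise let $r<k\leq n$. Applying \eqref{eq:paths} with $i=r$ and with $i=1$ gives increasing paths from $r$ to $k$ and from $k$ to $n+1$. Together with $1,2,\dots,r$ they form an ordered cycle through $s_1,\dots,s_r=s_L$ and $s_k$.
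\end{proof}

To detect parabolic subgroups we use the Tits cone $U=WD\subset V^*$, where $D=\{x:x(\alpha_s)\geq0\text{ for all }s\}$. Every proper parabolic subgroup is the stabilizer of a nonzero $x\in U$, and it contains $s_\beta$ exactly when $x(\beta)=0$ \cite[Section 5.13]{Hum}.

\begin{lemma}\label{lem:triangle}
Let $\beta_1,\beta_2,\beta_3$ be positive roots with pairwise inner products at most $-1$, and let $\sigma$ be their sum. For $x\in U$ we have $x(\sigma)\geq0$, with equality only if $x$ vanishes on all three roots.
\end{lemma}
\begin{proof}
Write $x=yx_0$ with $x_0\in D$, and use induction on $\ell(y)$. The claim is clear if all $x(\beta_i)\geq0$. Otherwise $x(\beta_i)<0$ for some $i$, so $y^{-1}\beta_i<0$ and $\ell(s_{\beta_i}y)<\ell(y)$. Since $\langle\sigma,\beta_i\rangle\leq0$, induction gives
\[
0\leq(s_{\beta_i}x)(\sigma)=x(\sigma)-\langle\sigma,\beta_i\rangle x(\beta_i)\leq x(\sigma).
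\]
If $x(\sigma)=0$, then $s_{\beta_i}x$ vanishes on $\beta_i$ by induction, contradicting $x(\beta_i)<0$.
\end{proof}

The next inequality is a form of the dominance of roots studied by Brink and Howlett \cite{BH}. We need its equality case.

\begin{lemma}\label{lem:sandwich}
Fix a reduced spiral and $x\in U$, and put $f_k=x(\gamma_k)$. Let $i<k<h<i+n$ be positions such that $s_i$ is adjacent to $s_h$ and $k$ lies on an increasing path from $i$ to $h$. Then $f_i\leq f_h$, and equality implies $f_k=0$.
\end{lemma}
\begin{proof}
For distinct generators $z_0,\dots,z_l$, expanding the reflections shows that
\[
-\langle\alpha_{z_0},z_1\cdots z_{l-1}\alpha_{z_l}\rangle
\]
is the sum, over all increasing paths from $z_0$ to $z_l$, of the product of the numbers $c(\cdot,\cdot)$ along the path. Put $A=s_{i+1}\cdots s_{k-1}$ and $B=s_{k+1}\cdots s_{h-1}$. It follows that the positive roots
\[
\beta_1=\alpha_{s_i},\qquad\beta_2=A\alpha_{s_k},\qquad\beta_3=AB\alpha_{s_h}
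\]
have pairwise inner products at most $-1$. Let $\sigma$ be their sum, and put $e=-\langle\beta_1,\beta_2\rangle$, $e'=-\langle\beta_2,\beta_3\rangle$ and $x'=(s_1\cdots s_i)^{-1}x\in U$. Then
\[
f_i=-x'(\beta_1),\qquad f_k=x'(\beta_2),\qquad f_h=x'(s_{\beta_2}\beta_3)=x'(\beta_3)+e'f_k.
\]
Since $s_{\beta_2}\sigma=\sigma+(e+e'-2)\beta_2$, we obtain
\[
f_h-f_i=x'(\sigma)+(e'-1)f_k=(s_{\beta_2}x')(\sigma)-(e-1)f_k.
\]
If $f_k\geq0$, apply Lemma~\ref{lem:triangle} to $x'$ and use the first expression. If $f_k\leq0$, apply it to $s_{\beta_2}x'$ and use the second.
\end{proof}

The following lemma locates a position to which this inequality can be applied.

\begin{lemma}\label{lem:residue}
Let $(j,j')$ be a return for $W'$ in a reduced spiral. Let $C$ be an ordered cycle with $q$ vertices that contains $s_j$ and $s_{j'}$, and let $j=p_1<\dots<p_l=j'$ be the positions in $[j,j']$ whose letters lie on $C$. Then $t_{p_i}\in W'$ for some $i$ with $2\leq i<l$ and $i\equiv l\pmod{q-1}$.
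\end{lemma}
\begin{proof}
Put $a_i=s_{p_i}$ and extend this sequence to all integers with period $q$. For $1\leq i<l$, let $\lambda_i$ be the coefficient of $\alpha_{a_i}$ in the root $\rho_{p_i}$ of \eqref{eq:rho}. Put $\lambda_i=0$ for $2-q\leq i\leq0$. Then, for $2\leq i\leq l$, the coefficients of $\alpha_{a_{i-q}},\dots,\alpha_{a_{i-1}}$ in $\rho_{p_i-1}$ are $\lambda_{i-q},\dots,\lambda_{i-1}$.

Suppose that $2\leq i<l$ and $t_{p_i}\notin W'$, so that $\rho_{p_i}=a_i\rho_{p_i-1}$. The generator $a_i=a_{i-q}$ has the two distinct neighbors $a_{i-1}$ and $a_{i-q+1}$, and all coefficients of $\rho_{p_i-1}$ are nonnegative. Therefore $\lambda_i\geq\lambda_{i-1}+\lambda_{i-q+1}-\lambda_{i-q}$. In terms of $d_i=\lambda_{i-1}-\lambda_i$, this reads
\begin{equation}\label{eq:d}
d_i\leq d_{i-(q-1)}.
\end{equation}
Initially $d_i\leq0$ for the $q-1$ indices $3-q\leq i\leq1$. If the lemma failed, iterating \eqref{eq:d} along the residue class of $l$ would give $d_{l-q+1}\leq0$. But $\rho_{j'-1}=\alpha_{a_l}$, so $\lambda_{l-q}=1$ and $\lambda_{l-q+1}=0$. Thus $d_{l-q+1}=1$, a contradiction.
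\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
By Proposition~\ref{prop:minimal}, it suffices to show that $\cP$ is the class of parabolic-minimal elements.

Let $w$ be parabolic-minimal. By Lemma~\ref{lem:spiral} it has a reduced spiral, which necessarily satisfies (P1). If (P2) failed, we could commute $s_k$ out of the factor $s_i\cdots s_{i+n}$. The resulting reduced word would have equal letters at distance $n-1$, contradicting Lemma~\ref{lem:spiral}. So $w\in\cP$.

Conversely, take a spiral satisfying (P1) and (P2). If $n=2$, it is reduced and non-boolean, and proper parabolic subgroups have rank at most $1$, so it is minimal. Let $n\geq3$. Commutations preserve increasing paths. By \eqref{eq:paths}, after any sequence of commutations two equal letters are still separated by at least $n-1\geq2$ letters. No factor $ss$ or $sts$ ever appears, so the word is reduced by Tits' solution of the word problem. (This is also an instance of Speyer's theorem \cite{Speyer} when $W$ is infinite.) It is non-boolean because $L>n$.

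Suppose that $(j,j')$ is a return for the stabilizer $W'$ of a nonzero $x\in U$. Put $f_k=x(\gamma_k)$, so that $J=\{k:f_k=0\}$. By \eqref{eq:again} we have $j'\geq j+n$. We claim that
\begin{equation}\label{eq:window}
f_k=0\qquad\text{for }j'-n<k\leq j'.
\end{equation}
The corresponding $n$ roots $\gamma_k$ come from distinct consecutive letters, so they form a basis of $V$. Thus \eqref{eq:window} gives $x=0$, and this contradiction will finish the proof.

\emph{Case 1: $j'=j+n$.} Let $j<k<j'$. Suppose first that $s_k$ is adjacent to $s_j$. If $k\notin J$, then the coefficient of $\alpha_{s_k}$ in $\rho_k$ is at least $c(s_j,s_k)>0$, and it does not change afterwards. This contradicts $\rho_{j'-1}=\alpha_{s_j}$, so $f_k=0$. Now suppose that $s_k$ is not adjacent to $s_j$. Take an increasing path from $j$ to $j'$ through $k$, and let $h$ be its penultimate position. Then $s_h$ is adjacent to $s_j$, so $h>k$ and $f_h=0=f_j$. Lemma~\ref{lem:sandwich} gives $f_k=0$.

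\emph{Case 2: $j'>j+n$.} The factor $s_j\cdots s_{j'}$ is a spiral satisfying (P2). Let $C$ be any ordered cycle containing $s_j$ and $s_{j'}$, and take $q$, $p_1,\dots,p_l$ and $i$ from Lemma~\ref{lem:residue}. Any $q$ consecutive positions $p_g,\dots,p_{g+q-1}$ form an increasing path whose end letters are adjacent, and $p_{g+q-1}<p_g+n$. So Lemma~\ref{lem:sandwich} gives
\[
0=f_{p_i}\leq f_{p_{i+q-1}}\leq\dots\leq f_{p_l}=0.
\]
All these inequalities are equalities. The equality case for the last one shows that $f$ vanishes at $p_{l-q+1},\dots,p_l$. These are the positions in $(j'-n,j']$ whose letters lie on $C$. By Lemma~\ref{lem:cycles}, such cycles cover $S$, which proves \eqref{eq:window}.
\end{proof}

\section{Finite lists of patterns}\label{sec:lists}
\begin{proof}[Proof of Corollary~\ref{cor:forest}]
Every parabolic subgroup is isomorphic, as a Coxeter system, to a standard one. Suppose that the Coxeter graph is a forest, and consider a pattern from $\cP$ of rank $n\geq3$ in a standard parabolic subgroup. Lemma~\ref{lem:cycles} forces $L=n+1$. A letter not adjacent to $s_1$ would give a cycle by \eqref{eq:paths}, so the graph of the pattern is a star centered at $s_1$. Conversely, all these star patterns satisfy (P2). In rank $2$, the class $\cP$ consists of all elements of length at least $3$. If no label is $\infty$, this is a finite list.

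Now let $I$ be the vertex set of a cycle or of an edge labeled $\infty$. The spirals winding around $I$ give elements $w\in W_I$ of unbounded length, all in $\cP$. Suppose that some list characterizes the boolean elements of $W$. Such a $w$ contains a member $\pi=w|_P$ of the list, with $P$ parabolic. The copy of $\pi$ in a standard parabolic subgroup isomorphic to $P$ contains the pattern $\pi$, so $\pi$ is non-boolean.

The inversions of $\pi$ generate the standard parabolic subgroup $P_0$ of $P$ on the support of $\pi$. This is a parabolic subgroup of $W$ contained in $W_I$, hence a parabolic subgroup of $W_I$. The restriction $w|_{P_0}$ is non-boolean, so $P_0=W_I$ by minimality. Thus $\pi$ has the same length as $w$, and the list is infinite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Consider a pattern from $\cR$ in a reflection subgroup $W'$ of a finite or affine Weyl group. By (R1), each repeated letter is adjacent to all others. In particular, the graph of $W'$ is connected. Its labels lie in $\{3,4,6,\infty\}$. The form on $V$ is positive semidefinite, so by Theorem~\ref{thm:dyer}(3) the roots of $\chi(W')$ have the standard Gram matrix of this graph. Hence $W'$ is an irreducible finite or affine Weyl group \cite[Section 2.7]{Hum}.

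Suppose that $n=2$. Condition (R1) gives $L=3$ in type $A_2$ and $L\leq4$ in type $B_2$. In types $G_2$ and $\widetilde A_1$, the subgroup $\langle s_1,s_2s_1s_2\rangle$ has index $2$, so (R2) gives $L\leq4$. These bounds are also sufficient, since (R2) is automatic for $L\leq2n$.

Suppose that $n\geq3$. If $L\geq n+2$, then (R1) makes $s_1,s_2,s_3$ a triangle with $m(s_1,s_2)\geq4$, which occurs in no finite or affine type. So $L=n+1$, and (R1) and (R2) say only that $s_1$ is adjacent to all other generators. The types with such a vertex are those in the last three rows of Table~\ref{tab:affine}. All but $\widetilde A_2$ are stars, where the order of $s_2,\dots,s_n$ is irrelevant, and in $\widetilde A_2$ all orders give isomorphic patterns. The corollary now follows from Theorem~\ref{thm:reflection}, with irredundancy given by Proposition~\ref{prop:Rsuf}.
\end{proof}

\end{document}
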